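\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\q{{\bf q}}
\def\va{{\bf a}}
\def\vb{{\bf b}}
\def\vu{{\bf u}}
\def\vv{{\bf v}}
\def\vp{{\bf p}}
\def\F{{\bf F}}
\def\Sp{{\bf S}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\ii{{\rm i}}

\title[Smale's sixth problem on spheres]{Smale's sixth problem on spheres of dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the finiteness problem for relative equilibria has a negative answer in the gravitational $n$-body problem on every sphere of dimension $d\ge4$. In $\Sp^4$ we find 36 positive masses that admit a continuum of pairwise non-congruent relative equilibria, all with the same angular velocity, moment of inertia, energy, and angular momentum. In $\Sp^5$ eight equal masses have this property for every angular velocity, and they also admit a continuum of non-congruent fixed points. The examples are explicit. Each consists of two rigid clusters that exert no force on each other while one turns relative to the other. We also prove that families of this kind do not occur in $\Sp^2$ or $\Sp^3$, where the finiteness problem remains open.
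\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Can finitely many given positive masses rotate rigidly, at a given angular velocity, in infinitely many different shapes? Our goal is to show that on spheres of dimension at least four they can. The bodies in our examples obey the cotangent law, the standard extension of Newtonian gravitation to spaces of constant curvature.

\subsection{History of the problem}

The question whether given positive masses have only finitely many relative equilibria in the Euclidean plane goes back to Jean Chazy and Aurel Wintner. Steve Smale made it the sixth problem of his list for the 21st century, \cite{Sma}. Marshall Hampton and Richard Moeckel proved finiteness for four bodies, \cite{HM}, and Alain Albouy and Vadim Kaloshin proved it for five bodies outside an exceptional set of masses, \cite{AK}. Three preprints of 2026 remove this exceptional set, \cite{CT}, \cite{LL}, \cite{Tom}.

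Continua are known once the hypotheses are relaxed. Gareth Roberts found one for five bodies, of which one has negative mass, \cite{Rob}. His example was later carried to higher dimensions, still with a negative mass, \cite{HL}. Recently Pawe\l\ Nurowski obtained continua with positive masses for the non-gravitational potentials $r^4,r^6,\dots$, by rotating spherical designs independently of each other, \cite{Nur}.

\subsection{Finiteness in curved spaces}

Florin Diacu, Ernesto P\'erez-Chavela, and Manuele Santoprete derived the equations of the $n$-body problem in spaces of constant curvature of any dimension, \cite{DPS}. They found the first classes of fixed points and relative equilibria, but did not take up the question of counting them. Diacu extended Smale's problem to curved spaces in \cite{Dia}. Since these spaces have no dilations, the size of the configuration must be prescribed. Diacu, Cristina Stoica, and Shuqiang Zhu did this by fixing the moment of inertia, \cite{DSZ}, \cite{Zhu1}. They worked in dimension three, but their formulation makes sense in every dimension.

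They also noticed that two equal masses a quarter of a great circle apart can slide along a meridian without changing their moment of inertia. The members of this family are all congruent, however, and the angular velocity varies along it. Closer to our work is Diacu's fixed point made of two regular polygons on complementary great circles of $\Sp^3$, \cite{Dia}, \cite[Example 3]{Zhu2}. The polygons exert no force on each other and can be turned independently. But all distances between them equal $\pi/2$, so the shape again stays the same. As far as we know, no continuum of \emph{shapes} with fixed positive masses and fixed angular velocity has been found in the curved problem, in any dimension.

\subsection{Our approach}

We rely on the main idea of \cite{DPS}, which is to treat the sphere as a constraint in the ambient Euclidean space and to extend the potential to a homogeneous function of degree zero. The force on a body then becomes the tangential part of a linear combination of the position vectors of the other bodies. The coefficients of this combination do not change when a distance is replaced by its supplement. Therefore a group of bodies that is balanced about the center of the sphere exerts no force at a point whose distances to its members are all equal or supplementary. For suitable groups such points fill whole curves. We construct pairs of clusters in which the bodies of each cluster slide along curves of this kind belonging to the other.

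Three known facts suggested the construction. The antipodal map exchanges attraction and repulsion (see, e.g., \cite{GM}). Alternating charges at the vertices of a square produce no field on its axis (see, e.g., \cite{GNS}). And forces can be balanced one distance at a time, as in the work of John Leech, \cite{Lee}.

\section{Summary of results}

\subsection{Continua in $\Sp^5$}

After recalling the equations of motion in Section 3, we treat the simplest case in Section 4. Theorem \ref{five} shows that eight equal masses in $\Sp^5$ have a continuum of non-congruent relative equilibria for every angular velocity. For zero angular velocity the family consists of fixed points, each formed by two regular tetrahedra. Theorem \ref{many} shows that, with more bodies and in higher dimensions, the continua can depend on arbitrarily many parameters.

\subsection{Continua in $\Sp^4$}

Section 5 contains our main result, Theorem \ref{four}. It gives a continuum in $\Sp^4$ formed by two regular 12-gons and twelve bodies on a trefoil knot. Corollary \ref{main} then answers the finiteness question in the negative for every $\Sp^d$ with $d\ge4$.

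\subsection{Lower dimensions}

In our examples one cluster turns relative to the other under a rotation with a single frequency. Theorem \ref{three} of Section 6 shows that no such family exists in $\Sp^2$ or $\Sp^3$, so four is the least dimension in which this mechanism works. This is not a finiteness theorem. We do not settle the problem in $\Sp^2$, in $\Sp^3$, or in hyperbolic space. Our masses are special, so we also leave open the weaker version of the problem that asks for finiteness for almost all masses, \cite{Zhu1}.

\section{Equations of motion}

In this section we fix the notation and reduce the search for relative equilibria to an algebraic condition.

\subsection{The force}

Let $\Sp^d$ be the unit sphere of $\R^{d+1}$, with $d\ge2$, and consider masses $m_1,\dots,m_n>0$ at the points $\q_1,\dots,\q_n\in\Sp^d$. Their distances are given by $\cos d_{ij}=\q_i\cdot\q_j$, and the force function is
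$$
U=\sum_{i<j}m_im_j\cot d_{ij}.
$$
A configuration is \emph{nonsingular} if $|\q_i\cdot\q_j|<1$ for all $i\ne j$, i.e.\ if it has neither collisions nor antipodal pairs. Put
$$
g(c):=(1-c^2)^{-3/2},\qquad -1<c<1.
$$
This function is even, it increases with $|c|$, and $g\ge1$. According to \cite[Section 3]{DPS}, the equations of motion are
\begin{equation}\label{motion}
\ddot\q_i=\F_i-(\F_i\cdot\q_i)\q_i-(\dot\q_i\cdot\dot\q_i)\q_i,
\qquad
\F_i:=\sum_{j\ne i}m_j\,g(\q_i\cdot\q_j)\,\q_j.
\end{equation}

\subsection{Central configurations}

Let $\Pi$ be the orthogonal projection of $\R^{d+1}$ onto the plane of the first two coordinates. As in \cite{DSZ}, the moment of inertia is
$$
I:=\sum_{i=1}^nm_i|\Pi\q_i|^2.
$$

\begin{definition}
A nonsingular configuration is central, with multiplier $\lambda\in\R$, if
\begin{equation}\label{cc}
\F_i+\lambda\,\Pi\q_i\in\R\,\q_i,\qquad i=1,\dots,n.
\end{equation}
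\end{definition}

Equivalently, it is a critical point of $U+\lambda I/2$. This is the definition of \cite{DSZ}, up to a constant factor in the multiplier. For $\lambda=0$ we obtain the fixed points of \eqref{motion}. The next criterion is known, \cite{DSZ}, and we include its short proof.

\begin{lemma}\label{re}
Consider a central configuration with multiplier $\lambda$, and let $\Omega$ be a skew-symmetric matrix such that $\Omega^2+\lambda\Pi$ is a multiple of the identity. Then $\q_i(t)=e^{t\Omega}\q_i$, $i=1,\dots,n$, is a solution of \eqref{motion}.
\end{lemma}

\begin{proof}
The equations are autonomous and invariant under rotations, so it suffices to check them at $t=0$. Since $\q_i\cdot\Omega^2\q_i=-|\Omega\q_i|^2$, the difference between the two sides of \eqref{motion} is the component of $\F_i-\Omega^2\q_i$ orthogonal to $\q_i$. It vanishes by \eqref{cc}.
\end{proof}

Such solutions are called relative equilibria. If $\lambda=\omega^2$, the lemma applies to the rotation of the first coordinate plane with angular velocity $\omega$ that leaves the other coordinates fixed. Unless stated otherwise, this is the relative equilibrium we have in mind.

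We call two configurations \emph{congruent} if an orthogonal transformation of $\R^{d+1}$ maps one set of points onto the other, regardless of labels. Congruent configurations have the same unordered list of products $\q_i\cdot\q_j$, $i<j$, counted with multiplicity.

\subsection{Transparent clusters}

A \emph{cluster} is a nonsingular configuration $A$ with a mass $m_{\va}>0$ at each point $\va\in A$. For $\vp\in\Sp^d$ with $-\vp\notin A$, we write
$$
\F_A(\vp):=\sum_{\va\in A,\ \va\ne\vp}m_{\va}\,g(\vp\cdot\va)\,\va.
$$

\begin{definition}
Two clusters $A$ and $B$ are transparent to each other if
$$
|\va\cdot\vb|<1\quad\text{and}\quad \F_A(\vb)=\F_B(\va)={\bf 0}
\qquad\text{for all }\va\in A,\ \vb\in B.
$$
\end{definition}

\begin{lemma}\label{union}
If several clusters are pairwise transparent and each of them is a central configuration with multiplier $\lambda$, then so is their union.
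\end{lemma}

\begin{proof}
The union is nonsingular, and each vector $\F_i$ in \eqref{cc} reduces to the contribution of the cluster that contains $\q_i$.
\end{proof}

We will also use an obvious symmetry principle. If an orthogonal map commutes with $\Pi$ and permutes the bodies of a cluster, preserving their masses, then it is enough to check \eqref{cc} for one body in each orbit of this map.

\section{Continua in $\Sp^5$}

The regular tetrahedron with equal masses is a fixed point in $\Sp^2$, \cite[Theorem 2]{DPS}. The line joining the midpoints of two opposite edges makes the same angle with the four lines through the center and the vertices. We use this line as one arm of a hinge.

\begin{theorem}\label{five}
Consider eight bodies of equal mass $m$ in $\Sp^5$. For every $c\in(0,4m)$ there are a number $\lambda$ and an analytic family $\q^t$, $0\le t\le\pi/2$, of pairwise non-congruent central configurations, all with moment of inertia $c$ and multiplier $\lambda$. Every real $\lambda$ occurs for some $c$. For $c=8m/3$ the family consists of fixed points.
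\end{theorem}

\begin{proof}
Write $\R^6=\C\times\C\times\R^2$, so that $\Pi$ projects onto the first factor. Let $x:=1-c/(4m)\in(0,1)$ and $\vu^t:=(\cos t,\sin t)\in\R^2$. Define the clusters $A=\{\va_0,\dots,\va_3\}$ and $B^t=\{\vb_0,\dots,\vb_3\}$ by
\begin{align*}
\va_j&=\big(\sqrt{1-x}\;\ii^j,\ 0,\ (-1)^j\sqrt{x}\;\vu^0\big),\\
\vb_j&=\big(0,\ \sqrt{2/3}\;\ii^j,\ (-1)^j\sqrt{1/3}\;\vu^t\big),
\end{align*}
and let $\q^t$ be their union. Its moment of inertia is $4m(1-x)=c$.

We first check transparency. We have
\begin{equation}\label{cross5}
\va_j\cdot\vb_k=(-1)^{j+k}\sqrt{x/3}\,\cos t,
\end{equation}
a number of absolute value less than $1$. Since $g$ is even, all sixteen coefficients $g(\va_j\cdot\vb_k)$ are equal. As $\sum_j\va_j=\sum_k\vb_k={\bf 0}$, it follows that $\F_A(\vb_k)=\F_{B^t}(\va_j)={\bf 0}$.

The products within $A$ are $\va_j\cdot\va_{j+1}=-x$ and $\va_j\cdot\va_{j+2}=2x-1$, with indices modulo 4, so $A$ is nonsingular. The map $(z,w,{\bf y})\mapsto(\ii z,w,-{\bf y})$ permutes its bodies cyclically, and
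$$
\F_A(\va_0)=m\Big(-g(2x-1)\sqrt{1-x},\ 0,\ \big[g(2x-1)-2g(x)\big]\sqrt x\;\vu^0\Big).
$$
Thus $A$ satisfies \eqref{cc} exactly when
\begin{equation}\label{lam5}
\lambda=2m\big[g(2x-1)-g(x)\big]
=\frac{2m}{(1-x)^{3/2}}\bigg[\frac1{(4x)^{3/2}}-\frac1{(1+x)^{3/2}}\bigg].
\end{equation}
We take this formula as the definition of $\lambda$. Its right hand side tends to $+\infty$ as $x\to0$ and to $-\infty$ as $x\to1$, so it takes every real value. It vanishes for $x=1/3$, i.e.\ for $c=8m/3$.

The cluster $B^t$ is congruent to the cluster $A$ with $x=1/3$. Hence $\F_{B^t}(\vb_k)\in\R\,\vb_k$. Since $\Pi\vb_k={\bf 0}$, the cluster $B^t$ is central for every multiplier. By Lemma \ref{union}, $\q^t$ is central with multiplier $\lambda$.

Finally, the products within each cluster do not depend on $t$. After removing them from the list of all products, we are left with the numbers \eqref{cross5}. The largest of these is $\sqrt{x/3}\,\cos t$, which determines $t\in[0,\pi/2]$. So the configurations $\q^t$ are pairwise non-congruent.
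\end{proof}

\begin{remark}
The families with $\lambda<0$ also generate relative equilibria. In Lemma \ref{re} we can rotate the first factor of $\C\times\C\times\R^2$ with angular velocity $\alpha$ and the other two with angular velocity $\beta$, for any $\alpha,\beta$ with $\alpha^2-\beta^2=\lambda$.
\end{remark}

With more tetrahedra, all the angles between their axes are free.

\begin{theorem}\label{many}
Consider $4k$ equal masses in $\Sp^{3k-1}$, with $k\ge2$. For every $\lambda\in\R$ there is a family of central configurations with multiplier $\lambda$ and constant moment of inertia, parametrized by a nonempty open subset of $\R^{k(k-1)/2}$, in which each member is congruent to only finitely many others.
\end{theorem}

\begin{proof}
Write $\R^{3k}=\C^k\times\R^k$, and let ${\bf e}_1,\dots,{\bf e}_k$ be the standard basis of $\C^k$. Let $x_1\in(0,1)$ solve \eqref{lam5}, and put $x_2=\dots=x_k=1/3$. For unit vectors $\vu_1,\dots,\vu_k\in\R^k$, let the $l$-th cluster consist of the points
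$$
\big(\sqrt{1-x_l}\;\ii^j{\bf e}_l,\ (-1)^j\sqrt{x_l}\;\vu_l\big),\qquad j=0,1,2,3.
$$
As in the previous proof, these clusters are pairwise transparent and each is central with multiplier $\lambda$. So their union is central, with $I=4m(1-x_1)$.

The positive definite matrices with unit diagonal form an open subset of $\R^{k(k-1)/2}$. For each of them we take for $\vu_1,\dots,\vu_k$ the columns of its positive square root, so that the given matrix is $(\vu_l\cdot\vu_{l'})$. For $l\ne l'$, the number $\sqrt{x_lx_{l'}}\;\vu_l\cdot\vu_{l'}$ occurs in the finite list of products of the configuration. Hence only finitely many matrices lead to the same congruence class.
\end{proof}

\section{Continua in $\Sp^4$}

The hinge of Theorem \ref{five} needs six coordinates, two for each tetrahedron and two for the axes. To save one dimension, we let the clusters share two planes and turn one cluster in both planes at once.

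\subsection{The configuration}

Write $\R^5=\C\times\C\times\R$, with $\Pi$ the projection onto the first factor, and let $\zeta:=e^{\ii\pi/6}$. Take numbers $0<r<s<1$ and $M>0$, to be chosen later, and put
$$
v:=\frac r{r+s}\in(0,1/2),\qquad \tau:=\sqrt{\frac{rs}{r+s}}\in(0,1).
$$
The cluster $A$ consists of two regular 12-gons,
\begin{align*}
\va_j&=\big(\sqrt r\,\zeta^j,\ 0,\ \sqrt{1-r}\big), &&\text{each of mass } m:=(1-r)^{-1/2},\\
\va_j'&=\big(0,\ \sqrt s\,\zeta^j,\ -\sqrt{1-s}\big), &&\text{each of mass } m':=(1-s)^{-1/2}.
\end{align*}
The cluster $B^t$ consists of twelve bodies of mass $M$ on a trefoil knot in the equatorial 3-sphere,
$$
\vb_k=\big(\sqrt{1-v}\;e^{\ii t}\zeta^{3k},\ \sqrt v\;e^{\ii t}\zeta^{2k},\ 0\big).
$$
All indices are taken modulo 12. For $j\ne0$ and any $k,l$ we have
\begin{equation}\label{inA}
\begin{gathered}
\va_0\cdot\va_j=1-2r\sigma_j^2,\qquad \va_0'\cdot\va_j'=1-2s\sigma_j^2,\\
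\va_k\cdot\va_l'=-\sqrt{(1-r)(1-s)},
\end{gathered}
\end{equation}
where $\sigma_j:=\sin(j\pi/12)$, $j=1,\dots,11$. The products within $B^t$ are
$$
\vb_0\cdot\vb_k=(1-v)\cos\frac{k\pi}2+v\cos\frac{k\pi}3.
$$
We list them together with a quantity needed below:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
k&\pm1,\pm5&\pm2&\pm3&\pm4&6\\ \hline
\vb_0\cdot\vb_k&\frac v2&\frac v2-1&-v&1-\frac{3v}2&2v-1\\
\cos\frac{k\pi}3-\cos\frac{k\pi}2&\frac12&\frac12&-1&-\frac32&2
\end{array}
\end{equation}
All these products lie in $(-1,1)$, so both clusters are nonsingular.

\begin{lemma}\label{transp}
For every $t\in\R$, the clusters $A$ and $B^t$ are transparent to each other.
\end{lemma}

\begin{proof}
Since $r(1-v)=sv=\tau^2$, we have
\begin{equation}\label{cross4}
\va_j\cdot\vb_k=\tau\cos\Big(t+\frac{(3k-j)\pi}6\Big),\qquad
\va_j'\cdot\vb_k=\tau\cos\Big(t+\frac{(2k-j)\pi}6\Big).
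\end{equation}
These numbers have absolute value at most $\tau<1$.

Replacing $k$ by $k+2$ changes the sign of $\va_j\cdot\vb_k$, so $g(\va_j\cdot\vb_k)$ depends on $k$ only through its parity. Moreover, $\sum_{l=0}^5\vb_{k+2l}={\bf 0}$, because
$$
\sum_{l=0}^5\zeta^{6l}=\sum_{l=0}^5\zeta^{4l}=0.
$$
Hence $\F_{B^t}(\va_j)={\bf 0}$. Similarly, $g(\va_j'\cdot\vb_k)$ depends on $k$ only modulo 3, and $\sum_{l=0}^3\vb_{k+3l}={\bf 0}$, because
$$
\sum_{l=0}^3\zeta^{9l}=\sum_{l=0}^3\zeta^{6l}=0.
$$
Hence $\F_{B^t}(\va_j')={\bf 0}$.

It remains to compute $\F_A(\vb_k)$. Let
$$
G(t):=\sum_{j=0}^{11}g\big(\tau\cos(t+j\pi/6)\big).
$$
By \eqref{cross4}, the twelve coefficients $g(\va_j\cdot\vb_k)$ add up to $G(t)$, and so do the twelve coefficients $g(\va_j'\cdot\vb_k)$. In each polygon, the opposite vertices $j$ and $j+6$ have equal coefficients, so their complex coordinates cancel. Therefore
$$
\F_A(\vb_k)=\Big(0,\ 0,\ \big[m\sqrt{1-r}-m'\sqrt{1-s}\,\big]G(t)\Big),
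$$
which vanishes by the choice of $m$ and $m'$.
\end{proof}

\subsection{Balancing the clusters}

We now choose the parameters so that the two clusters are central with the same positive multiplier. We begin with the polygons.

\begin{lemma}\label{rings}
For every $s\in(0,1/10]$ there is an $r\in(0,s)$ such that $A$ is a central configuration with a multiplier $\lambda>0$.
\end{lemma}

\begin{proof}
For $\rho\in(0,1)$, define
$$
\Phi(\rho):=\sum_{j=1}^{11}2\sigma_j^2\,g(1-2\rho\sigma_j^2)
=\frac14\sum_{j=1}^{11}\frac1{\sigma_j\,[\rho(1-\rho\sigma_j^2)]^{3/2}}.
$$
The second expression shows that $\Phi$ is strictly decreasing on $(0,1/2]$. By \eqref{inA}, all coefficients $g(\va_k\cdot\va_l')$ are equal to
$$
K:=(r+s-rs)^{-3/2}.
$$

The map $(z,w,y)\mapsto(\zeta z,\zeta w,y)$ permutes each polygon cyclically, so it suffices to check \eqref{cc} at $\va_0$ and $\va_0'$. Write $g_j:=g(\va_0\cdot\va_j)$. Using $g_j=g_{-j}$ and $m'\sqrt{1-s}=m\sqrt{1-r}$, we obtain
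$$
\F_A(\va_0)=m\bigg(\sqrt r\,\sum_{j=1}^{11}g_j\cos\frac{j\pi}6,\ \ 0,\ \ \sqrt{1-r}\,\Big[\sum_{j=1}^{11}g_j-12K\Big]\bigg).
$$
Since $1-\cos(j\pi/6)=2\sigma_j^2$, condition \eqref{cc} at $\va_0$ becomes
\begin{equation}\label{ring1}
\lambda=m\big[\Phi(r)-12K\big].
\end{equation}
The same computation at $\va_0'$, where $\Pi\va_0'={\bf 0}$, gives the condition
\begin{equation}\label{ring2}
\Phi(s)=12K.
\end{equation}

After multiplication by $s^{3/2}/12$, equation \eqref{ring2} reads
\begin{equation}\label{ring3}
\frac1{48}\sum_{j=1}^{11}\frac1{\sigma_j(1-s\sigma_j^2)^{3/2}}=\Big(\frac s{r+s-rs}\Big)^{3/2}.
\end{equation}
We have
$$
\sum_{j=1}^{11}\frac1{\sigma_j}=5+4\sqrt6+2\sqrt2+\frac4{\sqrt3}\in(19.9,\,20).
$$
So for $0<s\le1/10$ the left hand side of \eqref{ring3}, which does not involve $r$, lies between $19.9/48>0.41$ and $(20/48)(0.9)^{-3/2}<0.49$. As $r$ grows from $0$ to $s$, the right hand side decreases from $1$ to $(2-s)^{-3/2}\le(1.9)^{-3/2}<0.39$. Thus \eqref{ring2} has exactly one solution $r\in(0,s)$. For this $r$, equation \eqref{ring1} gives $\lambda=m[\Phi(r)-\Phi(s)]$, which is positive because $r<s\le1/2$.
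\end{proof}

The knot can be matched to any positive multiplier by adjusting its mass.

\begin{lemma}\label{knot}
For every $v\in(0,1/2)$ and $\lambda>0$ there is an $M>0$ such that $B^t$ is a central configuration with multiplier $\lambda$ for all $t$.
\end{lemma}

\begin{proof}
The maps $(z,w,y)\mapsto(e^{\ii\alpha}z,e^{\ii\beta}w,y)$ commute with $\Pi$. So it suffices to check \eqref{cc} for $t=0$ at the body $\vb_0$. Writing now $g_k:=g(\vb_0\cdot\vb_k)$ and using $g_k=g_{-k}$, we find that
$$
\F_{B^0}(\vb_0)=M\bigg(\sqrt{1-v}\,\sum_{k=1}^{11}g_k\cos\frac{k\pi}2,\ \ \sqrt v\,\sum_{k=1}^{11}g_k\cos\frac{k\pi}3,\ \ 0\bigg).
$$
Thus \eqref{cc} is equivalent to $\lambda=M\Psi(v)$, where
$$
\Psi(v):=\sum_{k=1}^{11}g_k\Big(\cos\frac{k\pi}3-\cos\frac{k\pi}2\Big).
$$
By \eqref{table},
$$
\Psi(v)=\Big[g\Big(1-\frac v2\Big)-3g\Big(1-\frac{3v}2\Big)\Big]
+2\Big[g\Big(\frac v2\Big)+g(1-2v)-g(v)\Big].
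$$
The first bracket is positive because, for $0<v<1/2$,
$$
\frac{g(1-v/2)}{g(1-3v/2)}=\bigg[\frac{3(4-3v)}{4-v}\bigg]^{3/2}>\Big(\frac{15}7\Big)^{3/2}>3.
$$
The second is positive because $g\ge1$ and $g(v)<g(1/2)=8/(3\sqrt3)<2$. We can therefore take $M:=\lambda/\Psi(v)$.
\end{proof}

\subsection{The continuum}

We can now prove our main result.

\begin{theorem}\label{four}
There are 36 positive masses and a number $\lambda>0$ for which the $36$-body problem in $\Sp^4$ has an analytic family $\q^t$, $0\le t\le\pi/12$, of pairwise non-congruent central configurations, all with multiplier $\lambda$ and the same moment of inertia.
\end{theorem}

\begin{proof}
Fix any $s\in(0,1/10]$. Take $r$ and $\lambda$ from Lemma \ref{rings}, and then $M$ from Lemma \ref{knot} with $v=r/(r+s)$. None of these numbers depends on $t$. By Lemmas \ref{union} and \ref{transp}, $\q^t:=A\cup B^t$ is central with multiplier $\lambda$ for every $t$. Its moment of inertia is $12[mr+M(1-v)]$.

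The products within $A$ and within $B^t$ do not depend on $t$. The remaining ones are the numbers \eqref{cross4}, which take the values $\tau\cos(t+j\pi/6)$, $j=0,\dots,11$. For $0\le t\le\pi/12$ the largest of them is $\tau\cos t$. Hence different values of $t$ in this interval give non-congruent configurations.
\end{proof}

\begin{remark}
For $s=1/10$ the approximate values are $r=0.081$, $m=1.04$, $m'=1.05$, $M=35$, and $\lambda=64$. Multiplying all masses by a positive constant multiplies $\lambda$ by the same constant, so every $\lambda>0$ occurs for suitable masses.
\end{remark}

The relative equilibria in these families cannot be told apart by the first integrals either.

\begin{cor}\label{main}
For every $d\ge4$ and $\omega\ne0$ there are positive masses that admit a continuum of pairwise non-congruent relative equilibria in $\Sp^d$, all with angular velocity $\omega$ and with the same moment of inertia, energy, and angular momentum. For $d\ge5$, any eight equal masses have this property.
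\end{cor}

\begin{proof}
A central configuration remains central when we add zero coordinates. So we can apply Lemma \ref{re} to the families of Theorems \ref{five} and \ref{four} with $\lambda=\omega^2$.

Along a smooth curve of critical points of $U+\lambda I/2$, this function is constant. Since $I$ is constant, so are $U$ and the energy $\omega^2I/2-U$.

The angular momentum is the bivector $\sum_im_i\,\q_i\wedge\dot\q_i$. In both families the cluster $A$ does not depend on the parameter $t$. In Theorem \ref{five} the cluster $B^t$ is at rest. In Theorem \ref{four} the contribution of $B^t$ has a component in the first plane, which does not depend on $t$, and components that mix the two complex coordinates. The latter vanish because $\sum_{k=0}^{11}\zeta^{3k}\zeta^{\pm2k}=0$.
\end{proof}

\section{Turning clusters in $\Sp^2$ and $\Sp^3$}

The families of Theorems \ref{five} and \ref{four} have the form $A\cup e^{t\xi}B$, where $\xi$ is a skew-symmetric matrix with $\xi^3=-\xi$. This equation means that all planes that turn do so at unit speed. We now show that such families cannot change shape in lower dimensions, whether or not the clusters are transparent.

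\begin{theorem}\label{three}
Consider two clusters $A$ and $B$ in $\Sp^d$, with $d=2$ or $3$, and a skew-symmetric matrix $\xi$ with $\xi^3=-\xi$. Assume that $A\cup e^{t\xi}B$ is a central configuration, with a fixed multiplier, for all $t$ in an open interval. Then its mutual distances do not depend on $t$.
\end{theorem}

\begin{proof}
By adding a zero coordinate we may assume that $d=3$. Since
$$
e^{t\xi}={\rm Id}+\xi\sin t+\xi^2(1-\cos t),
$$
each function $c_{\va\vb}(t):=\va\cdot e^{t\xi}\vb$, with $\va\in A$ and $\vb\in B$, is a real trigonometric polynomial of degree at most one. It satisfies $|c_{\va\vb}|\le1$ on $\R$. Call the pair $(\va,\vb)$ \emph{active} if $c_{\va\vb}$ is not constant. We assume that an active pair exists and derive a contradiction in three steps.

\smallskip
(i) \emph{The forces cancel one distance at a time.} Fix a body $\va$ that belongs to an active pair. Let $c_1,\dots,c_N$ be the nonconstant functions $c_{\va\vb}$, listed without repetition up to sign, and put
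$$
B_k:=\{\vb\in B: c_{\va\vb}=\pm c_k\},\qquad \vv_k:=\sum_{\vb\in B_k}m_{\vb}\,\vb.
$$
We claim that $\vv_k={\bf 0}$ for all $k$. The component of \eqref{cc} orthogonal to $\va$ has the form
\begin{equation}\label{classes}
\sum_{k=1}^Ng(c_k)\,{\bf X}_k={\bf Y},\qquad
{\bf X}_k:=e^{t\xi}\vv_k-(\va\cdot e^{t\xi}\vv_k)\va,
\end{equation}
where the coordinates of $\bf Y$ are trigonometric polynomials. We regard trigonometric polynomials as elements of the field $\C(\eta)$, with $\eta=e^{\ii t}$.

As $|c_k|\le1$ on $\R$, each of the functions $1-c_k$ and $1+c_k$ has either one double zero on the circle $|\eta|=1$ or two simple zeros off it. Let $Z_k$ be the set of simple zeros of $1-c_k^2$. It has $0$, $2$, or $4$ elements, and $1-c_k^2$ equals $\prod_{z\in Z_k}(\eta-z)$ times a square in $\C(\eta)$.

A nonempty $Z_k$ determines $c_k$ up to sign. Indeed, if $Z_k$ has two elements, then
$$
\pm c_k=1-\rho+\rho\cos(t-\varphi),\qquad 0<\rho<1,
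$$
and $Z_k$ is given by $\cos(t-\varphi)=1-2/\rho$, which determines $\rho$ and $\varphi$ modulo $2\pi$. If $Z_k=Z_l$ has four elements, then $1-c_l^2=\kappa^2(1-c_k^2)$ for a constant $\kappa>0$, so
$$
(c_l-\kappa c_k)(c_l+\kappa c_k)=1-\kappa^2.
$$
The degrees of nonzero real trigonometric polynomials add under multiplication. So if $\kappa\ne1$, both factors are constant, and then $c_k$ is constant, which is false. Hence $\kappa=1$ and $c_l=\pm c_k$.

By Kummer theory, square roots of elements of $\C(\eta)$ that lie in different classes modulo squares are linearly independent over $\C(\eta)$. Therefore \eqref{classes} implies that ${\bf X}_k={\bf 0}$ whenever $Z_k$ is nonempty. For the remaining indices, $c_k=\cos(t-\varphi_k)$, with the $\varphi_k$ distinct modulo $\pi$, and $g(c_k)=\pm\sin^{-3}(t-\varphi_k)$ on our interval. The identity \eqref{classes} then extends meromorphically to all $t$. Since $\bf Y$ has no poles, ${\bf X}_k$ vanishes to third order at $\varphi_k$. But it has degree at most one, so ${\bf X}_k={\bf 0}$ in this case too.

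Thus $e^{t\xi}\vv_k\in\R\,\va$ for all $t$. If $\vv_k\ne{\bf 0}$, this vector of constant length is constant, so $\xi\va={\bf 0}$. Then every $c_{\va\vb}$ is constant, contrary to the choice of $\va$. This proves the claim.

\smallskip
(ii) \emph{Each set $B_k$ has at least four elements.} For $\vb\in B_k$, write $c_{\va\vb}=\varepsilon_{\vb}c_k$ with $\varepsilon_{\vb}=\pm1$. The points $\varepsilon_{\vb}\vb$ are distinct because $B$ is nonsingular. They lie in the affine subspace
$$
L:=\{\vp\in\R^4:\ \va\cdot e^{t\xi}\vp=c_k(t)\ \text{for all }t\}.
$$
The direction of $L$ is the orthogonal complement of the space $V_{\va}$ spanned by the orbit $\{e^{t\xi}\va\}$, and $\dim V_{\va}\ge2$. From $\vv_k={\bf 0}$ we obtain
$$
\sum_{\vb\in B_k}(\varepsilon_{\vb}m_{\vb})(\varepsilon_{\vb}\vb)={\bf 0}
\qquad\text{and}\qquad
\sum_{\vb\in B_k}\varepsilon_{\vb}m_{\vb}=0,
$$
the second relation by taking the product of the first with $e^{-t\xi}\va$. So these points are affinely dependent. Since a line meets the sphere in at most two points, there are at least four of them, and $\dim L\ge2$. Consequently $\dim V_{\va}=2$.

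Steps (i) and (ii) remain true with the roles of $A$ and $B$ exchanged. To see this, apply $e^{-t\xi}$ to the equation of the body $e^{t\xi}\vb$. We again obtain an identity of the form \eqref{classes}, with $-\xi$ in place of $\xi$.

\smallskip
(iii) \emph{There is no room for four elements.} Suppose first that $\xi$ has rank 2, and let $E$ be its image. For a body $\va$ in an active pair we have $V_{\va}=E+\R\,\va$, so $\va\in E$ by (ii). For the same reason, every $\vb\in B_k$ lies in $E=V_{\va}$. But $L$ meets $V_{\va}$ in a single point, which contradicts (ii).

Suppose now that $\xi$ has rank 4. We can then identify $\R^4$ with $\C^2$ so that $e^{t\xi}$ is multiplication by $e^{\ii t}$. In terms of the Hermitian product, $c_{\va\vb}(t)={\rm Re}\,(e^{\ii t}\langle\vb,\va\rangle)$. Let $H\colon\Sp^3\to\Sp^2$ be the Hopf map, for which the distance between $H(\va)$ and $H(\vb)$ is $2\arccos|\langle\vb,\va\rangle|$. Let $\delta$ be the least distance between a point of $H(A)$ and a point of $H(B)$. Since an active pair exists, $\delta<\pi$, and every pair that realizes $\delta$ is active.

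Take such a pair $(\va,\vb)$. By (ii), at least four distinct points of the form $\pm\vb'$, with $\vb'\in B$, have the same nonzero Hermitian product with $\va$ as $\vb$ has. No two of them lie on the same Hopf fiber. So at least four points of $H(B)$ lie at distance $\delta$ from $H(\va)$, and in particular $\delta>0$. Likewise, at least four points of $H(A)$ lie at distance $\delta$ from $H(\vb)$.

Join by a shortest arc every $P\in H(A)$ and $Q\in H(B)$ at distance $\delta$. Two distinct arcs with a common endpoint meet only there. Two arcs $PQ$ and $P'Q'$ with $P\ne P'$ and $Q\ne Q'$ do not meet at all. Indeed, if $X$ were a common point, the paths $PXQ'$ and $P'XQ$ would have total length $2\delta$, so each would be a shortest path of length $\delta$. Here $X\ne P$, since otherwise $P$ would be closer than $\delta$ to $Q'$. The path $PXQ'$ would then continue the geodesic from $P$ through $X$ and end at $Q$, which is impossible.

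These arcs and their endpoints form a simple bipartite planar graph in which every vertex has degree at least four. If it has $\nu$ vertices, it has at least $2\nu$ edges. But Euler's formula allows at most $2\nu-4$. This contradiction completes the proof.
\end{proof}

\begin{remark}
The proof explains the role of the fifth coordinate in Section 5. There the four bodies needed to cancel the force on $\vb_k$ are two opposite vertices from each polygon. They project onto only two Hopf fibers, one for each polygon, so the planar graph that arises has vertices of degree two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} A.~Albouy and V.~Kaloshin, Finiteness of central configurations of five bodies in the plane, \emph{Ann.\ of Math.} {\bf 176} (2012), 535--588.

\bibitem{CT} Z.~Chen and Z.~Tong, Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem, arXiv:2610.16107.

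\bibitem{Dia} F.~Diacu, Relative equilibria in the 3-dimensional curved $n$-body problem, \emph{Mem.\ Amer.\ Math.\ Soc.} {\bf 228} (2014), no.~1071; arXiv:1108.1229.

\bibitem{DPS} F.~Diacu, E.~P\'erez-Chavela, and M.~Santoprete, The $n$-body problem in spaces of constant curvature, arXiv:0807.1747.

\bibitem{DSZ} F.~Diacu, C.~Stoica, and S.~Zhu, Central configurations of the curved $N$-body problem, \emph{J.\ Nonlinear Sci.} {\bf 28} (2018), 1999--2046; arXiv:1603.03342.

\bibitem{GNS} A.~Gabrielov, D.~Novikov, and B.~Shapiro, Mystery of point charges, \emph{Proc.\ London Math.\ Soc.} {\bf 95} (2007), 443--472.

\bibitem{GM} L.~C.~Garc\'{\i}a-Naranjo and J.~Montaldi, Attracting and repelling 2-body problems on a family of surfaces of constant curvature, \emph{J.\ Dynam.\ Differential Equations} {\bf 33} (2021), 1579--1603.

\bibitem{HL} J.~Hachmeister, J.~Little, J.~McGhee, R.~Pelayo, and S.~Sasarita, Continua of central configurations with a negative mass in the $n$-body problem, \emph{Celestial Mech.\ Dynam.\ Astronom.} {\bf 115} (2013), 427--438.

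\bibitem{HM} M.~Hampton and R.~Moeckel, Finiteness of relative equilibria of the four-body problem, \emph{Invent.\ Math.} {\bf 163} (2006), 289--312.

\bibitem{Lee} J.~Leech, Equilibrium of sets of particles on a sphere, \emph{Math.\ Gaz.} {\bf 41} (1957), 81--90.

\bibitem{LL} K.~Liu and Y.~Liu, Finiteness of planar central configurations of five bodies with positive masses, arXiv:2610.28168.

\bibitem{Nur} P.~Nurowski, Continuous families of central configurations for even-power homogeneous potentials, arXiv:2610.04136.

\bibitem{Rob} G.~E.~Roberts, A continuum of relative equilibria in the five-body problem, \emph{Phys.\ D} {\bf 127} (1999), 141--145.

\bibitem{Sma} S.~Smale, Mathematical problems for the next century, \emph{Math.\ Intelligencer} {\bf 20} (1998), no.~2, 7--15.

\bibitem{Tom} T.~S.~Tomar, Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean, arXiv:2610.13100.

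\bibitem{Zhu1} S.~Zhu, Compactness and index of ordinary central configurations for the curved $N$-body problem, \emph{Regul.\ Chaotic Dyn.} {\bf 26} (2021), 236--257.

\bibitem{Zhu2} S.~Zhu, Dziobek equilibrium configurations on a sphere, arXiv:1705.03987.

\end{thebibliography}

\end{document}
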